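\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}

\title{Stability of exceptional bundles on quadrics and Grassmannians}
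\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J60, 14F08, 14M17, 17B37}
\keywords{Exceptional Bundle, Homogeneous Vector Bundle, Stability, Mutation, Yangian}

\begin{document}

\begin{abstract}
We prove that on a smooth quadric of any odd dimension, every exceptional bundle obtained from Kapranov's collection by mutations is slope stable. The proof shows that the spaces of sections of these bundles are irreducible representations of a Yangian. We also show that stability fails on every Grassmannian which is neither a projective space nor a quadric.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ramanan \cite{Ra}, irreducible homogeneous bundles on a Hermitian symmetric variety are slope stable. Exceptional bundles, those with $\Ext^*(E,E)=\C$, are homogeneous as well, but they are rarely irreducible. In this paper we decide whether they are stable on odd-dimensional quadrics and on Grassmannians of higher rank. We work with \emph{constructible} exceptional bundles, the ones produced from Kapranov's collection \cite{Ka} by the mutations of Gorodentsev and Rudakov \cite{GR}.

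The stability problem for exceptional bundles goes back to Dr\'ezet and Le Potier \cite{DL}, who based on them the classification of stable sheaves on $\PP^2$. Stability is known on del Pezzo surfaces, see Kuleshov and Orlov \cite{KO}. Zube \cite{Zu} proved it on $\PP^3$, and for the quadric $Q^3$ we refer to Polishchuk \cite{Po}. These proofs restrict the bundle to an anticanonical elliptic curve or K3 surface, which ties them to dimension at most three. In higher dimension there are results for particular families, such as the spinor bundles \cite{Ot} and the exceptional Steiner bundles \cite{CHS}. Stability of a homogeneous bundle can in principle be read from its quiver representation, but for exceptional bundles these representations are poorly understood, see \cite{HM}.

We look instead for a larger symmetry under which exceptional bundles become irreducible. On the quadric $Q^n$ it is provided by Drinfeld's Yangian $Y$ of $\mathfrak{so}_{n+2}$. The first step is an analogue of the Borel--Weil theorem.

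\medskip
\noindent\textbf{Theorem A.} \emph{Let $n\ge 3$ be odd and let $E$ be a constructible exceptional bundle on $Q^n$. For $d\gg0$ the spaces $\HH^0(E(d))$ carry actions of $Y$ which are compatible with multiplication by linear forms (Definition \ref{ysheaf}) and which are irreducible.}
\medskip

The proof is an induction on the number of mutations, controlled by the poles of $R$-matrices. The tools are due to Kang, Kashiwara, Kim and Oh \cite{KKKO} and to Kashiwara, Kim, Oh and Park \cite{KKOP1,KKOP2}, who developed them for quantum affine algebras. We include proofs of the Yangian versions that we need. What links their theory to our problem is that a mutation acts on the spaces of morphisms of an exceptional collection as a reflection of a duality datum in the sense of \cite{KKOP2}.

A subsheaf $A\subset E$ with $\Hom(A,E/A)=0$ turns out to be preserved by $Y$. This gives the main theorem.

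\medskip
\noindent\textbf{Theorem B.} \emph{Let $n\ge3$ be odd. Every constructible exceptional bundle $E$ on $Q^n$ is slope stable. Moreover, $\Hom(A,E/A)\neq0$ for every subsheaf $0\ne A\subsetneq E$.}
\medskip

To our knowledge no such result was known on a quadric of dimension greater than three. One might expect it to hold on all homogeneous varieties of Picard number one. This is false.

\medskip
\noindent\textbf{Theorem C.} \emph{Every Grassmannian other than the projective spaces and $\Gr(2,4)=Q^4$ carries a constructible exceptional bundle which is not slope semistable.}
\medskip

We do not address whether all exceptional bundles on $Q^n$ are constructible, and we leave quadrics of even dimension at least four undecided.

Section 2 collects the facts on mutations, Yangians and $R$-matrices. In Section 3.1 we let the Yangian act on sheaves. We treat Kapranov's collection in Section 3.2 and all its mutations in Section 3.3, and we deduce Theorem B in Section 3.4. Section 4 contains the proof of Theorem C and an example showing why the parity of $n$ matters.

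\section{Preliminaries}

\subsection{Exceptional collections on odd quadrics}
We work over $\C$. In Sections 2 and 3, $X=Q^n$ is a smooth quadric of odd dimension $n\ge3$. We put $\g=\mathfrak{so}_{n+2}$, $R_d=\HH^0(\OO(d))$ and $V=R_1$. The ring $R=\bigoplus R_d$ is the quotient of the tensor algebra of $V$ by the ideal generated by $I=\wedge^2V\oplus\C q$, where $q$ is the equation of $X$.

Let $\Sigma$ be the spin representation of $\g$ and $\cS$ the spinor bundle. The bundle $\cS(1)$ is the cokernel of the Clifford multiplication $\OO(-1)\otimes\Sigma\to\OO\otimes\Sigma$, and $\HH^0(\cS(1))=\Sigma$, see \cite{Ot,Ka}. By \cite{Ka},
\[
\mathbf K=(\OO,\OO(1),\dots,\OO(n-1),\cS(n))
\]
is a full exceptional collection.

The left mutation of a collection $(E_0,\dots,E_n)$ at $i$ replaces the pair $(E_{i-1},E_i)$ by $(L,E_{i-1})$, where $L$ is defined by the triangle
\[
L\to E_{i-1}\otimes \mathrm{RHom}(E_{i-1},E_i)\to E_i\to L[1].
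\]
These operations generate an action of the braid group. A collection in the orbit of $\mathbf K$, and any of its members, is called \emph{constructible}. Since $\mathbf K$ consists of $\dim X+1$ sheaves, the following result applies.

\begin{thm}[\cite{Bo,BP}]\label{helix}
Every constructible collection consists of vector bundles, and $\Ext^p(E_i,E_j)=0$ for $p\neq0$. Mutating $E_n$ to the left through all the other members gives $E_n\otimes\omega_X$. In particular the central full twist of the braid group acts as tensor product with $\omega_X$.
\end{thm}

Every braid is a positive braid times a power of the full twist. Hence every constructible bundle is, up to a twist, the first member of a collection obtained from $\mathbf K$ by left mutations only.

For a constructible collection we write
\[
Z_i=\Hom(E_{i-1},E_i)\quad(1\le i\le n),\qquad Z_0=\HH^0(E_0(d))\quad(d\gg0).
\]
By Theorem \ref{helix}, the mutation at $i$ is given by an exact sequence of nonzero bundles
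\begin{equation}\label{mut}
0\to L\to E_{i-1}\otimes Z_i\to E_i\to0 .
\end{equation}
In particular $E_j$ is generated by $E_i$ for $i<j$, so $\Hom(E_i,E_j)\ne0$. Put $E_{-1}=\OO(-d)$ and apply $\Hom(E_{i-2},-)$ to \eqref{mut}. For $1\le i\le n$ we get
\begin{equation}\label{comp}
0\to\Hom(E_{i-2},L)\to Z_{i-1}\otimes Z_i\to\Hom(E_{i-2},E_i)\to0 .
\end{equation}
This sequence is exact and its outer terms are nonzero. Indeed, for $i\geq 2$ the bundles $E_{i-2}$ and $L$ belong to the mutated collection, and for $i=1$ we use $d\gg0$.

\subsection{The Yangian and its $R$-matrix}
Normalize the invariant form on $\g$ so that the standard weights $\epsilon_i$ are orthonormal, and let $\Omega\in\g\otimes\g$ be the Casimir tensor. The Yangian $Y$ is a Hopf algebra generated by $\g$ and by elements $J(x)$, linear in $x\in\g$, with $[x,J(y)]=J([x,y])$. The elements of $\g$ are primitive and
\begin{equation}\label{coproduct}
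\Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac12[x\otimes1,\Omega].
\end{equation}
For $a\in\C$ there is a Hopf automorphism $\tau_a$ which fixes $\g$ and sends $J(x)$ to $J(x)+ax$. We denote the antipode by $S$.

\begin{thm}[Drinfeld \cite{Dr}; see also \cite{GTW} and {\cite[Ch.~12]{CP}}]\label{drinfeld}
There is a series $\cR(u)\in1+u^{-1}(Y\otimes Y)[[u^{-1}]]$ such that
\begin{gather*}
\cR(u)\,(\tau_u\otimes1)\Delta(y)=(\tau_u\otimes1)\Delta^{op}(y)\,\cR(u)\qquad(y\in Y),\\
(\Delta\otimes1)\cR=\cR_{13}\cR_{23},\qquad(1\otimes\Delta)\cR=\cR_{13}\cR_{12},\qquad \cR(u)^{-1}=\cR_{21}(-u).
\end{gather*}
On a tensor product of two finite dimensional simple modules, $\cR(u)$ is a scalar series times a rational function of $u$. Moreover, for $a\in\C$ the rule $J(x)=ax$ makes $V$ and $\Sigma$ into $Y$-modules $V_a$ and $\Sigma_a$.
\end{thm}

As usual, these identities imply $(S\otimes1)\cR=\cR^{-1}$ and $(S\otimes S)\cR=\cR$.

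From now on, \emph{module} means finite dimensional $Y$-module. We write $\D M$ for the dual of $M$ defined by $S^{-1}$, so that the evaluation $M\otimes\D M\to\C$ is $Y$-linear. The dual defined by $S$ is $\D^{-1}M$.

Let $U$ and $M$ be simple. Let $r_{U,M}(u)$ be a scalar multiple of the action of $\cR(u)$ on $U\otimes M$ which is rational, and regular and nonzero at $u=0$. Composing $r_{U,M}(0)$ with the flip gives a nonzero $Y$-linear map
\[
c_{U,M}:U\otimes M\to M\otimes U.
\]

\begin{defn}
We denote by $\dd(U,M)\ge0$ the order of the pole of $r_{U,M}(u)^{-1}$ at $u=0$, and we form the formal series
\[
\pr UM=\sum_{k\in\Z}\dd(\D^kU,M)\,z^k .
\]
\end{defn}

The identities above give $\dd(U,M)=\dd(M,U)=\dd(\D U,\D M)$. Therefore
\begin{equation}\label{symmetry}
\pr MU(z)=\pr UM(z^{-1}),\qquad \pr{\D U}M=z^{-1}\pr UM .
\end{equation}
Inequalities between series are meant coefficient by coefficient. A nonzero term of a series is \emph{isolated} if both neighbouring coefficients are zero.

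\subsection{Three lemmas on tensor products}
The first two lemmas adapt results of \cite{KKKO,KKOP1,KKOP2}.

\begin{lem}\label{defect}
Let $U,M,N$ be simple and let $T$ be a composition factor of $M\otimes N$. Then $\pr UM+\pr UN-\pr UT$ has nonnegative coefficients and no isolated term.
\end{lem}

\begin{proof}
The operator $\rho_U=(r_{U,N})_{13}(r_{U,M})_{12}$ is regular at $0$ and is a scalar multiple of the action of $\cR$ on $U\otimes(M\otimes N)$. So it induces on $U\otimes T$ a multiple of $r_{U,T}$, which vanishes at $0$ to some order $e(U)\ge0$.

Put $\delta=\dd(U,M)+\dd(U,N)$. The operator induced by $u^\delta\rho_U^{-1}$ on $U\otimes T$ vanishes to order exactly $\delta-e(U)-\dd(U,T)$. Since $(S\otimes1)\cR=\cR^{-1}$, the transpose of $u^\delta\rho_U^{-1}$ in the first factor is $\rho_{\D^{-1}U}$, up to a function invertible at $0$. Hence
\[
\delta-\dd(U,T)=e(U)+e(\D^{-1}U).
\]
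Applying this to all the $\D^kU$, we see that the series in the statement equals $(1+z)\sum_k e(\D^kU)z^k$.
\end{proof}

A simple module $W$ is \emph{real} if $c_{W,W}$ is a scalar. In this case $\dd(W,W)=0$. By Schur's lemma and part (1) below, $W$ is real if and only if $W\otimes W$ is simple. Thus duals of real modules are real.

\begin{lem}\label{real}
Let $W$ be real and let $M$ be simple.
\begin{enumerate}
\item The image of $c_{W,M}$ is the only simple submodule of $M\otimes W$, and the image of $c_{M,W}$ is the only simple submodule of $W\otimes M$. If $\dd(W,M)=0$, both products are simple.
\item If $\dd(W,M)=1$, both products have length two, with the same composition factors. Each of these factors $T$ satisfies $\dd(W,T)=0$.
\item If in addition $M$ is real, then these factors are real.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $c_{W,W}=1$.

(1) Let $N\subset M\otimes W$ be a nonzero submodule. The contractions of $N$ with linear forms on $W$ span the image of $N\otimes\D W\to M$. This is a nonzero submodule, so it is $M$. The action of $\cR$ on $W\otimes(M\otimes W)$ preserves $W\otimes N$. Therefore the map
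\[
(1\otimes c_{W,W})(c_{W,M}\otimes1)=c_{W,M}\otimes1
\]
sends $W\otimes N$ into $N\otimes W$. Contracting the last factor gives $\im c_{W,M}\subset N$. For $N\subset W\otimes M$, the map $1\otimes c_{M,W}$ likewise sends $N\otimes W$ into $W\otimes N$, and we contract the first factor. If $\dd(W,M)=0$, then $c_{W,M}$ and $c_{M,W}$ are bijective, so the products are simple.

(2) The maps $c_{W,M}$ and $c_{M,W}$ are, up to scalars, the values at $0$ of regular operators $\alpha(u)$ and $\beta(u)$ with $\alpha\beta=\beta\alpha=u$. If $\alpha(0)v=0$, then $\alpha(u)v=uw(u)$ with $w$ regular, and $v=\beta(0)w(0)$. Thus $\Ker c_{W,M}=\im c_{M,W}$, and symmetrically $\Ker c_{M,W}=\im c_{W,M}$. By (1) these two modules are simple, and they are the composition factors of either product.

Let $T=\Ker c_{W,M}$. The operator $(r_{W,M})_{13}(r_{W,W})_{12}$ on $W\otimes(W\otimes M)$ is regular, and its inverse has at most a simple pole. Its value at $0$, followed by the flip, is $1\otimes c_{W,M}$, which kills $W\otimes T$. Its restriction to $W\otimes T$, divided by $u$, is therefore regular with regular inverse. Hence $\dd(W,T)=0$. For $T=\Ker c_{M,W}$ argue in the same way on $(M\otimes W)\otimes W$.

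(3) The hypotheses are now symmetric in $W$ and $M$, so we may assume $T\subset W\otimes M$. By (2) we have $\dd(T,W)=\dd(T,M)=0$, so $\dd(T,T)=0$ by Lemma \ref{defect}. Hence $c_{T,T}^2$ is a nonzero scalar. By (1), the module $T\otimes W$ is simple and $(T\otimes W)\otimes M$ has only one simple submodule. Its submodule $T\otimes T$ is then indecomposable, so the diagonalizable endomorphism $c_{T,T}$ is a scalar.
\end{proof}

The third lemma is the classical computation of rational $R$-matrices from Casimir eigenvalues, see for instance \cite{Ma}.

\begin{lem}\label{casimir}
Let $M$ and $M'$ be modules which are irreducible over $\g$, and on which $J(x)=ax$ and $J(x)=bx$ respectively. Suppose that $M\otimes M'=N_0\oplus\dots\oplus N_p$, with pairwise non-isomorphic irreducible $\g$-modules $N_j$, and that $\g\otimes1$ maps $N_j$ into $N_{j-1}+N_j+N_{j+1}$. Let $C_j$ be the Casimir eigenvalue on $N_j$ and put $\gamma_j=(C_{j-1}-C_j)/4$.
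\begin{enumerate}
\item The components $N_j\to N_{j-1}$ of all the $J(x)$ vanish if and only if $a-b=\gamma_j$. The components $N_{j-1}\to N_j$ vanish if and only if $a-b=-\gamma_j$.
\item Suppose that the $|\gamma_j|$ are distinct and nonzero. Then $\dd(M,M')=1$ if $a-b=\pm\gamma_j$ for some $j$. Otherwise $\dd(M,M')=0$ and $M\otimes M'$ is simple.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\Omega$ acts on $N_j$ by $C_j/2$ plus a constant, and the off-diagonal components of $1\otimes x$ and $x\otimes1$ are opposite. By \eqref{coproduct}, the two components of $J(x)$ in (1) are those of $x\otimes1$ multiplied by $a-b-\gamma_j$ and $a-b+\gamma_j$. Each of these components of $x\otimes1$ is nonzero for some $x$, because $M\otimes M'$ is irreducible over $\g\oplus\g$. This proves (1) and the assertion on simplicity.

The operator $r_{M,M'}(u)$ commutes with $\g$, so it acts on $N_j$ by a scalar $\rho_j(u)$. Passing from $\Delta$ to $\Delta^{op}$ changes the sign of the last term of \eqref{coproduct}. The first identity of Theorem \ref{drinfeld} thus gives
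\[
\rho_{j-1}(u)\,(u+a-b-\gamma_j)=\rho_j(u)\,(u+a-b+\gamma_j),
\]
and the value of $\dd(M,M')$ follows.
\end{proof}

\section{Sections and stability}

\subsection{Sheaves with an action of the Yangian}
For a coherent sheaf $E$ on $X$ we write $\Gamma_d(E)=\HH^0(E(d))$.

\begin{defn}\label{ysheaf}
A \emph{$Y$-sheaf} is a coherent sheaf $E$ with module structures on $\Gamma_d(E)$, for $d\gg0$, such that the multiplication maps
\[
V_d\otimes\Gamma_d(E)\to\Gamma_{d+1}(E)
\]
are $Y$-linear. It is \emph{irreducible} if $\Gamma_d(E)$ is simple for $d\gg0$. A map of sheaves is $Y$-linear if it is so on $\Gamma_d$ for $d\gg0$.
\end{defn}

Kernels and cokernels of $Y$-linear maps are $Y$-sheaves. If $W$ is a module, then $E\otimes W$ is a $Y$-sheaf with $\Gamma_d(E\otimes W)=\Gamma_d(E)\otimes W$. Pulling back $\Gamma_{d+j}(E)$ by $\tau_{-j}$ makes $E(j)$ a $Y$-sheaf, which is irreducible if $E$ is.

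\begin{lem}\label{hom}
Let $E$ and $F$ be $Y$-sheaves. The space $\Hom(E,F)$ of all maps of sheaves is a module, in such a way that a map $E\otimes W\to F$ is $Y$-linear if and only if the corresponding map $W\to\Hom(E,F)$ is. In particular evaluation and composition are $Y$-linear.
\end{lem}

\begin{proof}
For modules $M$ and $N$, the space $\Hom_\C(M,N)=\D M\otimes N$ has this property with respect to maps $M\otimes W\to N$. Let $m$ denote multiplication by linear forms. For $d\gg0$, the space $\Hom(E,F)$ is the kernel of
\[
\prod_{e\ge d}\Hom_\C(\Gamma_eE,\Gamma_eF)\longrightarrow\prod_{e\ge d}\Hom_\C(V_e\otimes\Gamma_eE,\Gamma_{e+1}F),
\]
where $(f_e)$ is sent to $(f_{e+1}m-m(1\otimes f_e))$. This map is $Y$-linear, and the lemma follows.
\end{proof}

Suppose that the members of a constructible collection are $Y$-sheaves. Then the $Z_i$ are modules, the sequence \eqref{mut} makes $L$ a $Y$-sheaf, and \eqref{comp} is a sequence of modules. In particular
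\begin{equation}\label{reducible}
Z_{i-1}\otimes Z_i\ \text{ is not simple, for }1\le i\le n.
\end{equation}
The map $L\otimes\D Z_i\to E_{i-1}\otimes Z_i\otimes\D Z_i\to E_{i-1}$ is $Y$-linear. Since $\Ext^*(E_i,E_{i-1})=0$, it induces an isomorphism of modules
\begin{equation}\label{dual}
\Hom(L,E_{i-1})\simeq\D Z_i .
\end{equation}

\begin{defn}\label{chain}
A constructible collection of $Y$-sheaves is a \emph{chain} if $Z_0$ is simple for $d\gg0$, the modules $Z_1,\dots,Z_n$ are simple and real, and for $1\le i\le n$ and $0\le j\le n$ we have
\[
\pr{Z_i}{Z_j}=\begin{cases}z+z^{-1}&\text{if }i=j,\\ 1&\text{if }|i-j|=1,\\ 0&\text{if }|i-j|\ge2.\end{cases}
\]
\end{defn}

The module $Z_0$ depends on $d$. A relation between series which involves $Z_0$ means that, for each $k$, it holds for the coefficients of $z^k$ once $d$ is large enough in terms of $k$. Each deduction below about one coefficient uses only finitely many others, so this convention is harmless.

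\subsection{Kapranov's collection}

\begin{prop}\label{base}
The members of $\mathbf K$ have structures of $Y$-sheaves for which $\mathbf K$ is a chain.
\end{prop}

\begin{proof}
The Casimir eigenvalue for the highest weight $\nu$ is $(\nu,\nu+2\rho)$, where $2\rho=(n,n-2,\dots,1)$. On $\wedge^jV$ it is $j(n+2-j)$. The highest weight of $R_d$ is $d\epsilon_1$, and we denote that of $\Sigma$ by $\sigma$. For $d\ge1$, the data of Lemma \ref{casimir} are as follows, for either order of the factors.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{product}&N_0,\dots,N_p&|\gamma_j|\\ \hline
V\otimes R_d&(d+1)\epsilon_1,\ \ d\epsilon_1+\epsilon_2,\ \ (d-1)\epsilon_1&\frac{d+1}2,\ \frac{d+n-1}2\\
\Sigma\otimes R_d&d\epsilon_1+\sigma,\ \ (d-1)\epsilon_1+\sigma&\frac{2d+n}4\\
\Sigma\otimes\Sigma&\wedge^0V,\ \wedge^2V,\dots,\wedge^{n+1}V&\frac12,\frac32,\dots,\frac n2\ \text{in some order}
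\end{array}
\]
In the first two rows the $\gamma_j$ are positive, and in the last row $\gamma_1=-n/2$. The hypothesis on $\g\otimes1$ holds in the first row because $2\epsilon_1$ is not a root. It holds in the last row because $\Sigma\otimes\Sigma$ is the even Clifford algebra, on which $\g\otimes1$ acts by multiplication by quadratic elements.

By Lemma \ref{casimir}, the modules $V_a$ and $\Sigma_a$ are real. By the same lemma, the invariant pairings on $V_a\otimes V_{a+n/2}$ and $\Sigma_a\otimes\Sigma_{a+n/2}$ are $Y$-linear. Hence
\[
\D V_a=V_{a+n/2},\qquad\D\Sigma_a=\Sigma_{a+n/2}.
\]

Lemma \ref{casimir} also shows that $I$ is a submodule of $V_a\otimes V_{a-1}$. We make $\OO(i)$ a $Y$-sheaf by viewing $\Gamma_d(\OO(i))=R_{d+i}$ as a quotient of $V_{d-1}\otimes V_{d-2}\otimes\dots\otimes V_{-i}$. By Lemma \ref{hom},
\[
Z_i=V_{-i}\qquad(1\le i\le n-1).
\]
Next put $s=1-n-\frac{n+2}4$. The $\g$-summand $\Sigma'\simeq\Sigma$ of $V_{1-n}\otimes\Sigma_s$ is a submodule. So Clifford multiplication is a $Y$-linear map $\OO(n-2)\otimes\Sigma'\to\OO(n-1)\otimes\Sigma_s$. Its cokernel $\cS(n)$ becomes a $Y$-sheaf, and $Z_n=\Sigma_s$.

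The adjoint representation occurs once in $\End(R_d)$, because $d\epsilon_1$ is a multiple of a fundamental weight. Thus $J(x)=tx$ on $Z_0=R_d$ for some scalar $t$. If $x$ lies in the Cartan subalgebra, the commutator terms coming from \eqref{coproduct} kill the tensor product of highest weight vectors in $V_{d-1}\otimes\dots\otimes V_0$. Hence $td=0+1+\dots+(d-1)$, that is, $t=(d-1)/2$.

We can now read off the pairings. Let $1\le i,j\le n-1$, fix $k$, and let $d\gg0$. Each number on the left below is $1$ if the condition on the right holds, and is $0$ otherwise:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l@{\qquad}l}
\dd(\D^kZ_i,Z_j)& j-i+\frac{kn}2\in\{\pm1,\pm\frac n2\},\\
\dd(\D^kZ_i,Z_n)& i-\frac{kn}2\in\{n-1,\frac{3n}2\},\\
\dd(\D^kZ_i,Z_0)& i-\frac{kn}2\in\{1,\frac n2\},\\
\dd(\D^kZ_n,Z_n)& k=\pm1,\\
\dd(\D^kZ_n,Z_0)& \frac{kn}2=n-1 .
\end{array}
\]
Since $n$ is odd, an integer which is a multiple of $n/2$ is a multiple of $n$. So the first condition holds only for $k=0$, $|i-j|=1$ and for $k=\pm1$, $i=j$. The second holds only for $k=0$, $i=n-1$, and the third only for $k=0$, $i=1$. The last never holds. These are the values required by Definition \ref{chain}.
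\end{proof}

\subsection{The general case}
For the modules $Z_1,\dots,Z_n$, the next statement is the counterpart of the reflection theorem for strong duality data in \cite{KKOP2}. We have to carry along the extra module $Z_0$ as well.

\begin{prop}\label{step}
A left mutation of a chain is a chain.
\end{prop}

\begin{proof}
Mutate at $i$, and let $Z'_j$ be the modules of the new collection. Put
\[
W=Z_i,\qquad M_\pm=Z_{i\pm1},\qquad T_\pm=Z'_{i\pm1},
\]
omitting $M_+$ and $T_+$ if $i=n$. We have $Z'_i=\D W$ by \eqref{dual}. This module is real, and $\pr{\D W}{\D W}=z+z^{-1}$. We also have $Z'_j=Z_j$ for $|j-i|\ge2$.

By \eqref{comp}, $T_-$ is a nonzero proper submodule of $M_-\otimes W$, and $T_+$ is a nonzero proper quotient of $W\otimes M_+$. Write $(M,T)$ for either pair $(M_\pm,T_\pm)$. Since $\dd(W,M)=1$, Lemma \ref{real} shows that $T$ is simple and that $\dd(W,T)=0$. By Lemma \ref{defect}, for every simple $U$ the series
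\[
\delta_T(U)=\pr UW+\pr UM-\pr UT
\]
is nonnegative and has no isolated term. The remaining conditions take four steps.

\smallskip
\noindent\underline{Step 1:} $\pr WT=z$, and therefore $\pr{\D W}T=1$.

We have $\pr WT+\delta_T(W)=z^{-1}+1+z$, and the constant term of $\pr WT$ is zero. Its coefficient of $z$ is $\dd(\D W,T)$. This is nonzero by Lemma \ref{real}(1) and by \eqref{reducible} for the new collection. So $\delta_T(W)$ is $1$ or $z^{-1}+1$. The first value is an isolated term, and the second gives the claim.

\smallskip
\noindent\underline{Step 2:} if $U=Z_j$ with $|j-i|\ge2$, then $\pr U{\D W}=0$ and $\pr UT=\pr UM$.

Indeed $\pr UW=0$, which gives the first equality. It also gives $\delta_T(U)\le\pr UM\le1$. As there is no isolated term, $\delta_T(U)=0$.

\smallskip
\noindent\underline{Step 3:} $\pr{T_+}{T_-}=0$.

We have $\pr{M_\mp}{T_\pm}\le\pr{M_\mp}W+\pr{M_\mp}{M_\pm}=1$. By Step 1 and \eqref{symmetry},
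\[
\pr{T_+}{T_-}\le\pr{T_+}W+\pr{T_+}{M_-}\le z^{-1}+1 .
\]
Exchanging the signs gives $\pr{T_+}{T_-}\le z+1$. So $\pr{T_+}{T_-}$ is a constant $c$, and
\[
\delta_{T_-}(T_+)=z^{-1}+\pr{T_+}{M_-}-c .
\]
The term $z^{-1}$ cannot be isolated, so $c=0$.

\smallskip
\noindent\underline{Step 4:} if $M\ne Z_0$, then $T$ is real and $\pr TT=z+z^{-1}$.

Now $M$ is real too. By Lemma \ref{real}, $T$ is real and $\dd(M,T)=0$. We have $\pr MT+\delta_T(M)=z^{-1}+1+z$, and the constant term $1$ of $\delta_T(M)$ is not isolated. Hence $\pr MT$ is $0$, $z$ or $z^{-1}$. The series
\[
\delta_T(T)\le\pr TW+\pr TM=z^{-1}+\pr TM
\]
involves only odd powers of $z$, so it is zero. Thus $\pr TT=z^{-1}+\pr TM$. By \eqref{symmetry} this is invariant under $z\mapsto z^{-1}$, which forces $\pr TT=z+z^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Up to a twist, $E$ is the first member of a collection obtained from $\mathbf K$ by left mutations. This collection is a chain by Propositions \ref{base} and \ref{step}. In particular $Z_0$ is simple, so $E$ is an irreducible $Y$-sheaf.
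\end{proof}

\subsection{Stability}
Recall that a torsion-free sheaf is slope stable if each nonzero subsheaf of smaller rank has smaller slope $\mu=\deg/\operatorname{rk}$.

\begin{lem}\label{invariant}
Let $E$ be a $Y$-sheaf and let $A\subset E$ be a subsheaf with $\Hom(A,E/A)=0$. Then $\Gamma_d(A)$ is a submodule of $\Gamma_d(E)$ for $d\gg0$.
\end{lem}

\begin{proof}
For $y\in Y$ and $d\gg0$ consider the composition
\[
\bar y:\Gamma_d(A)\xrightarrow{\ y\ }\Gamma_d(E)\longrightarrow\Gamma_d(E/A).
\]
If these maps commute with multiplication by $V$, they come from a map of sheaves $A\to E/A$, and so they vanish.

Let $x\in\g$, $v\in V$ and $f\in\Gamma_d(A)$. Then $x(v\cdot f)=(xv)\cdot f+v\cdot(xf)$, and the first summand lies in $\Gamma_{d+1}(A)$. So $\bar x$ commutes with multiplication, and $\g$ preserves $\Gamma_d(A)$.

By \eqref{coproduct}, the difference $J(x)(v\cdot f)-v\cdot J(x)f$ lies in $V\cdot f+V\cdot\g f$. We have just seen that this space is contained in $\Gamma_{d+1}(A)$. So $\overline{J(x)}$ commutes with multiplication, and $J(x)$ preserves $\Gamma_d(A)$ too.
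\end{proof}

\begin{proof}[Proof of Theorem B]
If $0\neq A\subsetneq E$, then $0\ne\Gamma_d(A)\subsetneq\Gamma_d(E)$ for $d\gg0$. Hence $\Hom(A,E/A)\ne0$ by Theorem A and Lemma \ref{invariant}. It remains to deduce stability.

Let $\mu_0$ be the least slope of a nonzero torsion-free quotient of $E$. Let $F$ be a quotient of this kind with slope $\mu_0$ and of least rank. Then $F$ and its bidual $G$ are stable. Consider the subsheaves $A\subsetneq E$ such that $E/A$ has a finite filtration whose factors are torsion-free with bidual $G$. The kernel of $E\to F$ is one of them. Choose such an $A$ of least rank.

Suppose $A\ne0$. Then there is a nonzero map $A\to E/A$, and hence, by means of the filtration, a nonzero map $A\to G$. Let $A'$ be its kernel and $G'$ its image. The sheaf $E/A'$ is an extension of $E/A$ by $G'$, so it is torsion-free and has slope at least $\mu_0$. Since $\mu(E/A)=\mu_0$, we get $\mu(G')\ge\mu_0$. As $G$ is stable, $G'$ has the same rank and degree as $G$, so its bidual is $G$. Then $A'$ contradicts the choice of $A$.

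Thus $A=0$. The first step of the filtration is a subsheaf of $E$ with bidual $G$, and therefore $G$ embeds in the bundle $E$. The composition $E\to F\subset G\subset E$ is nonzero. It is an isomorphism because $\End(E)=\C$. So $E=F$ is stable.
\end{proof}

\begin{rem}
Let $E$ and $F$ be constructible bundles, not necessarily in a common collection. By Lemma \ref{hom} and Theorem A, the evaluation $F\otimes\Hom(F,E)\to E$ is surjective as soon as $\Hom(F,E)\neq0$. In particular, a constructible bundle with one nonzero section is globally generated.
\end{rem}

\section{Remarks and examples}

It is natural to ask how far Theorem B extends to other homogeneous varieties. Here constructible means obtained from Kapranov's collection by mutations and shifts. The obstruction comes from exceptional pairs with an $\Ext^1$, which Theorem \ref{helix} excludes on odd quadrics.

Suppose that $(B,A)$ is a pair of bundles in a constructible collection, and that $\Ext^*(B,A)$ is a nonzero space $W$ concentrated in degree one. Mutating the intermediate members to the left of $B$, we may assume that $B$ and $A$ are adjacent. Up to shift, the mutation of $A$ through $B$ is the universal extension
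\begin{equation}\label{extension}
0\to A\to E\to B\otimes W\to0 .
\end{equation}
So $E$ is a constructible exceptional bundle with $\Hom(A,E/A)=0$. It is not semistable if $\mu(A)>\mu(B)$.

\begin{ex}[Proof of Theorem C]
By duality we may write the Grassmannian as $\Gr(k,k+m)$ with $2\le k\le m$ and $m\ge3$. Let $\mathcal U$ and $\mathcal Q$ be the tautological bundles, of ranks $k$ and $m$, and let $H=\HH^0(\mathcal U^*)$. Kapranov's collection consists of the Schur powers $S^\lambda\mathcal U^*$, with $\lambda$ inside the $k\times m$ rectangle, in any order refining inclusion. By \cite{Ka}, the space $\Ext^*(S^\nu\mathcal U^*,S^\lambda\mathcal U^*)$ is the skew Schur power $S^{\lambda/\nu}H$ in degree zero if $\nu\subset\lambda$, and it vanishes otherwise.

Consider the three members
\[
B=S^m\mathcal U^*,\qquad\OO(m-1),\qquad\mathcal U^*(m-1),
\]
whose partitions are $(m)$, $((m-1)^k)$ and $(m,(m-1)^{k-1})$. The first two partitions are incomparable and both are contained in the third. So the three bundles can be taken in this order, and
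\[
\Ext^*(B,\OO(m-1))=0,\qquad W:=\Ext^*(B,\mathcal U^*(m-1))=S^{((m-1)^{k-1})}H\ne0 .
\]
Make them adjacent by mutating the intermediate members to the left. The twisted tautological sequence
\[
0\to\mathcal Q^*(m-1)\to\OO(m-1)\otimes H\to\mathcal U^*(m-1)\to0
\]
shows that $A=\mathcal Q^*(m-1)$ is the left mutation of the third bundle through the second. It also shows that $\Ext^*(B,A)$ is $W$ placed in degree one. With $\deg\OO(1)=1$ we have
\[
\mu(A)-\mu(B)=m-1-\frac1m-\frac mk\ \ge\ \frac m2-1-\frac1m\ >\ 0 .
\]
The bundle $E$ of \eqref{extension} is therefore exceptional, constructible and not semistable. This proves Theorem C. On $\Gr(2,5)$ it is the rank $63$ bundle
\[
0\to\mathcal Q^*(2)\to E\to(S^3\mathcal U^*)^{\oplus15}\to0,
\]
whose two ends have slopes $5/3$ and $3/2$.
\end{ex}

\begin{ex}
On a quadric of even dimension at least four, Kapranov's collection contains a triple $(\cS_-,\cS_+,\OO)$ in which the two spinor bundles are orthogonal. Let $A$ be the kernel of the surjection $\cS_+\otimes\Hom(\cS_+,\OO)\to\OO$, and let $B=\cS_-$. Then $\Ext^*(B,A)$ is the nonzero space $\Hom(\cS_-,\OO)$ placed in degree one. By \eqref{extension} the second assertion of Theorem B fails, and by Lemma \ref{invariant} so does Theorem A. Here, however, $\mu(A)<\mu(B)$, so $A$ does not destabilize $E$. A proof of stability on even quadrics would thus need an additional idea.
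\end{ex}

\begin{thebibliography}{KKOP2}

\bibitem[Bo]{Bo} A. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR Izv. \textbf{34} (1990).

\bibitem[BP]{BP} A. Bondal and A. Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. \textbf{42} (1994).

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[CHS]{CHS} I. Coskun, J. Huizenga and G. Smith, \emph{Stability and cohomology of kernel bundles on $\PP^n$}, Michigan Math. J.

\bibitem[DL]{DL} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985).

\bibitem[Dr]{Dr} V. Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. \textbf{32} (1985).

\bibitem[GTW]{GTW} S. Gautam, V. Toledano Laredo and C. Wendlandt, \emph{The meromorphic $R$-matrix of the Yangian}, Progr. Math. \textbf{340}, Birkh\"auser, 2021.

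\bibitem[GR]{GR} A. Gorodentsev and A. Rudakov, \emph{Exceptional vector bundles on projective spaces}, Duke Math. J. \textbf{54} (1987).

\bibitem[HM]{HM} A. Hirschowitz and L. Manivel, \emph{Equivariant vector bundles with and without moduli}, arXiv:2612.30692.

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

\bibitem[Ka]{Ka} M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. \textbf{92} (1988).

\bibitem[KKOP1]{KKOP1} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020).

\bibitem[KKOP2]{KKOP2} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{PBW theory for quantum affine algebras}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[KO]{KO} S. Kuleshov and D. Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995).

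\bibitem[Ma]{Ma} N. MacKay, \emph{Rational $R$-matrices in irreducible representations}, J. Phys. A \textbf{24} (1991).

\bibitem[Ot]{Ot} G. Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. \textbf{307} (1988).

\bibitem[Po]{Po} A. Polishchuk, \emph{Simple helices on Fano threefolds}, Canad. Math. Bull. \textbf{54} (2011).

\bibitem[Ra]{Ra} S. Ramanan, \emph{Holomorphic vector bundles on homogeneous spaces}, Topology \textbf{5} (1966).

\bibitem[Zu]{Zu} D. Zube, \emph{The stability of exceptional bundles on three-dimensional projective space}, in: Helices and vector bundles, London Math. Soc. Lecture Note Ser. \textbf{148}, 1990.

\end{thebibliography}

\end{document}
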